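\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SC}{\mathcal{S}^{\mathrm{st}}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\cs}{\mathbin{\#}}
\newcommand{\bcs}{\mathbin{\natural}}
\newcommand{\an}[1]{\langle #1\rangle}

\title[Stably diffeomorphic manifolds and Whitehead products]
{Stably diffeomorphic manifolds and Whitehead products of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conway, Crowley, Powell and Sixt proved that in every dimension $4k\geq 8$ there are infinite families of closed, stably parallelisable manifolds with fundamental group $\Z$ and hyperbolic intersection forms whose members are stably diffeomorphic but have distinct homotopy types. We give a short proof of their theorem in full, valid in every even dimension $2q\geq 8$. The manifolds are obtained by attaching one handle along multiples of a Whitehead product of finite order. General position gives the stable diffeomorphisms, and a cap product separates the homotopy types.
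\end{abstract}

\maketitle

\section{Introduction}

Write $W_g$ for the connected sum of $g$ copies of $S^q\times S^q$. Closed, connected, smooth $2q$-manifolds $M$ and $M'$ of equal Euler characteristic are called \emph{stably diffeomorphic} when $M\cs W_g\cong M'\cs W_g$ for some $g$. Kreck's modified surgery \cite{Kr} turns the stable classification into a bordism problem. The homotopy-theoretic information lost by stabilising is measured by the \emph{homotopy stable class}
\[
\SC_h(M):=\{M'\mid M'\text{ is stably diffeomorphic to }M\}/\text{homotopy equivalence}.
\]

Kreck and Schafer \cite{KS} found manifolds with finite fundamental group and hyperbolic intersection form for which this set has more than one element. In dimensions $4k\geq 8$, Conway, Crowley, Powell and Sixt showed that it can be arbitrarily large for simply-connected manifolds with hyperbolic form \cite{CCPS1}, and that it can be infinite when the fundamental group is $\Z$ \cite{CCPS2}. For closed $4$-manifolds, arbitrarily large families are due to Hambleton and Nicholson \cite{HaN}, and an infinite family, with fundamental group $(\Z/4)^4*\Z$, is due to Hofmann and Nicholson \cite{HoN}.

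\subsection{Infinite homotopy stable classes}

Our purpose is to give an elementary proof of the following result. The case $q=2k$ gives all the assertions of the main theorem of Conway, Crowley, Powell and Sixt \cite[Theorem~1.1]{CCPS2}. Odd values of $q$ need no further work.

\begin{theorem}\label{thm:main}
Let $q\geq 4$. There are closed, connected, oriented, stably parallelisable, smooth $2q$-manifolds $M_i^j$, indexed by $i\geq 1$ and $j\geq 0$, all with fundamental group $\Z$ and with the same Euler characteristic, such that the following hold.
\begin{enumerate}[(i)]
\item The intersection form and the equivariant intersection form of $M_i^j$ are hyperbolic of rank two.
\item $M_i^j\cs W_1\cong M_i^l\cs W_1$ for all $j$ and $l$.
\item If $j\neq l$, then $M_i^j$ and $M_i^l$ are not homotopy equivalent.
\item $M_i^j$ has the homotopy type of $N\cs(S^1\times S^{2q-1})$ for some simply-connected $2q$-manifold $N$ exactly when $j=0$.
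\item No two of the manifolds $M_i:=M_i^0$ are stably diffeomorphic.
\end{enumerate}
In particular, the $M_i$ represent infinitely many stable diffeomorphism classes, and every $\SC_h(M_i)$ is infinite.
\end{theorem}

The proof in \cite{CCPS2} realises elements of the modified surgery monoid $\ell_{4k+1}(\Z[\Z])$, and distinguishes the resulting manifolds through boundary automorphisms and primitive embeddings. We neither use nor reprove that theory, and our examples are different. They have torsion in their homology, which is what makes a direct argument possible.

\subsection{Whitehead products of finite order}

Fix an integer $p\geq3$ and let $t$ generate the fundamental group of
\[
K=S^1\vee S^2\vee\bigl(S^{q-2}\cup_{p^2}D^{q-1}\bigr).
\]
The Whitehead product $\omega$ of $S^2$ and $S^{q-2}$ is killed by $p^2$, and $u_j=1+p(t^j-1)$ is a unit modulo $p^2$. Our manifolds are the boundaries of $(2q{+}1)$-dimensional thickenings of the complexes $K\cup_{u_j\omega}D^q$. Once the cell along $u_j\omega$ is present, the cell along $u_l\omega$ is attached trivially, and conversely. This gives the stable diffeomorphisms. On the other hand, a cap product recovers $u_j$ from the manifold up to a palindromic factor, and that is enough to determine $j$.

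Several of these ideas come from earlier work. The failure of wedge cancellation for cells attached along classes of finite order goes back to Freyd \cite{Fr} and Hilton \cite{Hi}. Kreck and Schafer \cite{KS} used boundaries of thickenings to pass from complexes to manifolds, and the two ideas are combined in \cite[Section~6]{BCF} to show that $S^5\times S^{n-5}$ does not cancel from simply-connected connected sums for $n\geq17$. Units in quotients of $\Z[t^{\pm1}]$, and detection by products in cohomology, are central to \cite{CCPS2}.

Closest in method is the $4$-dimensional work of Hofmann and Nicholson \cite{HoN}. They multiply the cellular boundary of one $2$-cell by $2t^j-1$, which is our formula for $u_j$ at $p=2$, exchange cells after one stabilisation, and distinguish the doubles by $u_j/\ol{u}_j$ modulo $4$, using determinants on Tate cohomology. Here the Whitehead product takes over the role of their finite group. This keeps the fundamental group infinite cyclic and the middle homology free of rank two, so that the algebra reduces to the two lemmas of Section~\ref{sec:algebra}.

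\subsection*{Organisation}
Section~\ref{sec:algebra} contains the algebra and Section~\ref{sec:handles} the handle theory. The manifolds are built in Section~\ref{sec:manifolds} and distinguished in Section~\ref{sec:invariance}. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\subsection*{Conventions}
We fix integers $q\geq4$ and $p\geq3$; the latter need not be prime. Put
\[
\varepsilon:=(-1)^q,\qquad \Lambda:=\Z[t^{\pm1}],\qquad R:=\Lambda/p^2\Lambda .
\]
Both rings carry the involution $\ol t=t^{-1}$. If $\pi_1(Y)$ is infinite cyclic with generator $t$, then $H_*(Y;\Lambda)$ is the homology of the universal cover $\wt Y$, with the $\Lambda$-action for which the Hurewicz maps are linear. The equivariant intersection form $\lambda$ of an oriented $2q$-manifold satisfies $\lambda(ax,bx')=a\ol b\,\lambda(x,x')$ and $\lambda(x',x)=\varepsilon\ol{\lambda(x,x')}$.

\section{Hyperbolic forms and units}\label{sec:algebra}

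In this section we show that an isotropic basis vector of a hyperbolic plane has a palindromic coordinate, whereas the ratios of distinct $u_j$ are not palindromic.

\begin{definition}
An element $a$ of $\Lambda$ or $R$ is \emph{palindromic} if $\ol a=\pm t^ra$ for some $r\in\Z$. A \emph{hyperbolic basis} for a form $\lambda$ is a basis $e,f$ with $\lambda(e,e)=\lambda(f,f)=0$ and $\lambda(e,f)=1$.
\end{definition}

Being palindromic is preserved by reduction modulo $p^2$, and by multiplication by integers and by powers of $t$.

\begin{lemma}\label{lem:isotropic}
Let $e,f$ be a hyperbolic basis over $\Lambda$. If $x=ae+bf$ belongs to some basis and $\lambda(x,x)=0$, then $a$ is palindromic.
\end{lemma}

\begin{proof}
The hypotheses give $ca+db=1$ for some $c,d\in\Lambda$, and $a\ol b+\varepsilon b\ol a=0$. Hence
\[
\ol a=\ol a\,(ca+db)=a\,(c\ol a-\varepsilon d\ol b).
\]
So $a$ divides $\ol a$ and, applying the involution, $\ol a$ divides $a$. The lemma follows because $\Lambda$ is a domain whose units are the $\pm t^r$.
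\end{proof}

\begin{lemma}\label{lem:units}
For $j\in\Z$, the element $u_j:=1+p(t^j-1)$ of $\Lambda$ becomes a unit in $R$. If $u_j=wu_l$ in $R$ with $w$ palindromic, then $j=l$.
\end{lemma}

\begin{proof}
In $R$ we have $(1+px)(1+px')=1+p(x+x')$. So $u_j$ is a unit and $w=1+p(t^j-t^l)$. Reducing $\ol w=\pm t^rw$ modulo $p$ gives $1\equiv\pm t^r$. As $p\geq3$, the sign is positive and $r=0$. Thus $\ol w=w$, which says that
\[
t^j-t^{-j}\equiv t^l-t^{-l}\pmod p .
\]
The left side determines $j$: it vanishes if $j=0$, and otherwise $t^j$ is its only monomial with coefficient $1$ modulo $p$.
\end{proof}

\section{Handles and stable diffeomorphisms}\label{sec:handles}

In this section we give a criterion for two manifolds to be diffeomorphic after one stabilisation. The material belongs to the theory of thickenings \cite{Wa} and of framed surgery below the middle dimension \cite{KM}. We derive it from two classical facts.
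\begin{enumerate}[(1)]
\item General position \cite{Wh}: for $r<q$, every map from $S^r$ to a $2q$-manifold is homotopic to an embedding, homotopic embeddings are isotopic, and two such embeddings can be made disjoint by an isotopy.
\item Stability: for $n>r$, every stably trivial vector bundle of rank $n$ over $S^r$ is trivial, and $\pi_r(SO(n))\to\pi_r(SO)$ is onto.
\end{enumerate}

\begin{definition}
A \emph{handlebody} is a smooth $(2q{+}1)$-manifold built from $D^{2q+1}$ by attaching finitely many handles of indices between $1$ and $q$, together with a stable framing of its tangent bundle.
\end{definition}

The dual handles of a handlebody $V$ have index at least $q+1$, so the pair $(V,\partial V)$ is $q$-connected. The closed manifold $\partial V$ is connected, oriented and stably parallelisable.

\begin{lemma}\label{lem:attach}
Let $V$ be a handlebody and let $\alpha\in\pi_r(V)$, where $1\leq r<q$. One can attach an $(r{+}1)$-handle along a sphere representing $\alpha$ so that the stable framing extends.
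\end{lemma}

\begin{proof}
Lift $\alpha$ to $\partial V$ and represent it by an embedded sphere. Its normal bundle is stably trivial of rank $2q-r>r$, so we may trivialise it. The obstruction to extending the stable framing over the handle lies in $\pi_r(SO)$. Changing the trivialisation by an element of $\pi_r(SO(2q-r))$ changes the obstruction by the image of that element. By (2) the obstruction can be made zero.
\end{proof}

We write $V(\alpha)$ for any handlebody obtained in this way. It is homotopy equivalent to $V\cup_\alpha D^{r+1}$ relative to $V$.

\begin{proposition}\label{prop:exchange}
Let $V$ be a handlebody. If $\alpha,\beta\in\pi_{q-1}(V)$ generate the same $\Z[\pi_1(V)]$-submodule, then $\partial V(\alpha)\cs W_1\cong\partial V(\beta)\cs W_1$.
\end{proposition}

\begin{proof}
Isotope the two attaching regions apart, and let $T$ be the result of attaching both handles to $V$. The stable framing extends over each handle, and so over $T$.

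Since $\beta$ is a multiple of $\alpha$, the attaching sphere of the second handle is null-homotopic in $V(\alpha)$. It is then null-homotopic in $\partial V(\alpha)$, because $(V(\alpha),\partial V(\alpha))$ is $q$-connected. By (1) it is isotopic to a standard $(q{-}1)$-sphere inside a $2q$-disc. Therefore $T$ is a boundary connected sum $V(\alpha)\bcs E$, where $E$ is the disc bundle of a vector bundle of rank $q+1$ over $S^q$. This bundle is stably trivial because $T$ is stably framed, so it is trivial by (2). Hence $\partial T\cong\partial V(\alpha)\cs W_1$. By symmetry, $\partial T\cong\partial V(\beta)\cs W_1$.
\end{proof}

\section{The $2q$-manifolds $M^j$ and their intersection forms}\label{sec:manifolds}

In this section we construct, for the fixed integer $p$, a family of stably diffeomorphic manifolds $M^j$ indexed by $j\in\Z$. We begin with the underlying complexes.

\begin{construction}
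Write $A:=S^2$ and $B:=S^{q-2}$, with inclusions $\iota_A$ and $\iota_B$ into
\[
L:=A\vee\bigl(B\cup_{p^2}D^{q-1}\bigr)\ \subseteq\ K:=S^1\vee L .
\]
Let $t\in\pi_1(K)$ be the class of the circle. Let $\omega:=[\iota_A,\iota_B]$ be the Whitehead product, that is, the attaching map of the top cell of $A\times B$. By bilinearity,
\begin{equation}\label{eq:order}
p^2\omega=[\iota_A,p^2\iota_B]=0\in\pi_{q-1}(K).
\end{equation}
Define $X_j:=K\cup_{u_j\omega}D^q$, using an attaching map with image in $S^1\vee A\vee B$. Since $u_0=1$, we may take $X_0=K\cup_{A\vee B}(A\times B)$.
\end{construction}

The $q$-cell is attached to the $(q{-}2)$-skeleton, so its cellular boundary is zero. It therefore freely generates $H_q(X_j;\Lambda)$; we call its class $c_j$. For the same reason, the dual cochain freely generates $H^q(X_j;\Lambda)$. We also have
\begin{equation}\label{eq:H2}
H_2(X_j;\Lambda)=H_2(K;\Lambda)=
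\begin{cases}
\Lambda\cdot[A] & \text{if } q>4,\\
\Lambda\cdot[A]\oplus R\cdot[B] & \text{if } q=4.
\end{cases}
\end{equation}

\begin{construction}
Use Lemma~\ref{lem:attach} to attach a handle to $(A\times D^{2q-1})\bcs(B\times D^{q+3})$ along $p^2\iota_B$. This gives a handlebody $U\simeq L$. Put $V:=U\bcs(S^1\times D^{2q})\simeq K$, and define
\[
V_j:=V(u_j\omega)\simeq X_j,\qquad M^j:=\partial V_j .
\]
For $j=0$ the attaching class $\omega$ comes from $U$, and we choose $V_0=U(\omega)\bcs(S^1\times D^{2q})$. Then
\begin{equation}\label{eq:split}
M^0=\partial U(\omega)\cs(S^1\times S^{2q-1}),\qquad\text{with }\pi_1(\partial U(\omega))=1 .
\end{equation}
\end{construction}

The map $M^j\hookrightarrow V_j\simeq X_j$ is $q$-connected. We use it to identify the fundamental group of $M^j$, and its homology and cohomology in degrees at most $q-2$, with those of $X_j$ and hence of $K$.

\begin{proposition}\label{prop:stable}
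For all $j,l\in\Z$ there is a diffeomorphism $M^j\cs W_1\cong M^l\cs W_1$.
\end{proposition}

\begin{proof}
By \eqref{eq:order}, $\Lambda\omega$ is an $R$-module. By Lemma~\ref{lem:units}, each of $u_j\omega$ and $u_l\omega$ generates it. Now apply Proposition~\ref{prop:exchange}.
\end{proof}

\begin{proposition}\label{prop:form}
The module $H_q(M^j;\Lambda)$ has a hyperbolic basis $e_j,f_j$ which maps to $c_j,0$ in $H_q(X_j;\Lambda)$. Its image in $H_q(M^j;\Z)$ is a hyperbolic basis for the integral intersection form.
\end{proposition}

\begin{proof}
Since $H_{q+1}(V_j;\Lambda)$ and $H_q(V_j,M^j;\Lambda)$ vanish, there is an exact sequence
\[
0\to H_{q+1}(V_j,M^j;\Lambda)\to H_q(M^j;\Lambda)\to H_q(V_j;\Lambda)\to0 .
\]
The right term is free on $c_j$. The left term is Poincar\'e--Lefschetz dual to $H^q(V_j;\Lambda)$, so it is free on the cocore of the $q$-handle. Thus $H_q(M^j;\Lambda)$ has a basis consisting of any lift $e$ of $c_j$ and the class $f_j$ of the belt sphere. The belt sphere can be pushed off itself, so $\lambda(f_j,f_j)=0$. Moreover $\lambda(e,f_j)$ is the equivariant intersection number in $V_j$ of $c_j$ with the cocore. This is $1$ for a suitable lift and orientation of the cocore.

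Write $\lambda(e,e)=\sum_r n_rt^r$, where $n_{-r}=\varepsilon n_r$. If $q$ is odd, then $n_0=0$. If $q$ is even, then $n_0$ has the parity of the integral self-intersection number $\sum_rn_r$. That number is even, because the Wu classes of a stably parallelisable manifold vanish. In both cases
\[
\lambda(e,e)=s+\varepsilon\ol s,\qquad\text{where } s:=\frac{n_0}{2}+\sum_{r>0}n_rt^r\in\Lambda .
\]
Then $e_j:=e-\ol sf_j$ and $f_j$ form the required basis.

The same exact sequence with $\Z$ coefficients shows that the images of $e_j$ and $f_j$ are a basis of $H_q(M^j;\Z)$. Their intersection numbers are obtained from $\lambda$ by setting $t=1$.
\end{proof}

\section{Homotopy invariance of the index $j$}\label{sec:invariance}

In this section we show that $j$ is determined by the homotopy type of $M^j$ together with the generator $t$ of its fundamental group.

Let $Y$ be $M^j$ or $X_j$, and let $\varphi\colon H_2(Y;\Lambda)\to\Lambda$ be the coefficient of $[A]$ in \eqref{eq:H2}. This map is onto, and its kernel is the $\Z$-torsion subgroup. Since $\wt Y$ is simply-connected, $H_2(\wt Y;\Z/p^2)=H_2(Y;\Lambda)/p^2$, so $\varphi$ induces a map $H_2(\wt Y;\Z/p^2)\to R$, also written $\varphi$. Define
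\[
\Phi\colon H^{q-2}(Y;\Z/p^2)\times H_q(Y;\Lambda)\to R,\qquad \Phi(y,x):=\varphi(\wt y\cap x),
\]
where $\wt y$ is the pullback of $y$ to $\wt Y$. The deck transformations fix $\wt y$, so $\Phi$ is $\Lambda$-linear in $x$.

\begin{lemma}\label{lem:cap}
For all $y\in H^{q-2}(M^j;\Z/p^2)$ and $a,b\in\Lambda$,
\[
\Phi(y,ae_j+bf_j)=\an{y,[B]}\,a\,u_j\in R .
\]
\end{lemma}

\begin{proof}
Let $\chi\in\pi_q(X_0,K)$ be the class of the $q$-cell, so that $\partial\chi=\omega$. Mapping the $q$-cell of $X_j$ by a representative of $u_j\chi$ extends the identity of $K$ to a map $X_j\to X_0$ which takes $c_j$ to $u_jc_0$. The composite $M^j\to X_j\to X_0$ thus takes $ae_j+bf_j$ to $au_jc_0$. Under our identifications it induces the identity on $H^{q-2}(-;\Z/p^2)$ and on $H_2(-;\Lambda)$. By naturality of the cap product, it suffices to prove that $\Phi(y,c_0)=\an{y,[B]}$ in $X_0$.

Now $c_0$ is the fundamental class of the lift of $A\times B$ at the base point. On the second homology of this lift, $\varphi$ is evaluation of the class $z\in H^2(A\times B;\Z)$ pulled back from the orientation class of $A$. Therefore
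\[
\Phi(y,c_0)=\an{z\cup y,[A\times B]}=\an{y,[B]} .
\]
The last equality also holds when $q=4$, since $z^2=0$.
\end{proof}

\begin{proposition}\label{prop:invariance}
Let $h\colon M^j\to M^l$ be a homotopy equivalence, of either degree, which sends $t$ to $t^\delta$, where $\delta=\pm1$. Then $l=\delta j$.
\end{proposition}

\begin{proof}
Let $\sigma$ be the automorphism $t\mapsto t^\delta$ of $\Lambda$ and of $R$. A lift of $h$ to the universal covers induces $\sigma$-semilinear bijections $h_*$ on homology.

In degree $q$ we have $\lambda(h_*x,h_*x')=\deg(h)\,\sigma(\lambda(x,x'))$. So $h_*e_j=ae_l+bf_l$ is isotropic and belongs to a basis. By Lemma~\ref{lem:isotropic}, $a$ is palindromic.

In degree $2$, the map $\varphi$ identifies the quotient by $\Z$-torsion with $\Lambda$. So $\varphi\circ h_*=v\cdot(\sigma\circ\varphi)$ for some unit $v=\pm t^r$ of $\Lambda$.

The cellular cochain dual to $B$ is a cocycle modulo $p^2$, and $h^*$ is an isomorphism. So there is a class $y\in H^{q-2}(M^l;\Z/p^2)$ with $\an{h^*y,[B]}=1$. Lemma~\ref{lem:cap} and naturality of the cap product give, in $R$,
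\[
v\,u_{\delta j}=v\,\sigma\bigl(\Phi(h^*y,e_j)\bigr)=\Phi(y,h_*e_j)=\an{y,[B]}\,a\,u_l .
\]
The element $v^{-1}\an{y,[B]}\,a$ is palindromic, so $\delta j=l$ by Lemma~\ref{lem:units}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to let $p$ vary and to collect the results of the last two sections.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $i\geq1$ and $j\geq0$, let $M_i^j$ be the manifold $M^j$ constructed with $p=i+2$. As the boundary of a handlebody it is closed, connected, oriented, smooth and stably parallelisable. Its fundamental group is $\pi_1(K)\cong\Z$, and its Euler characteristic is twice that of $X_j$, namely $2(1+\varepsilon)$.

Part (i) is Proposition~\ref{prop:form} and part (ii) is Proposition~\ref{prop:stable}. Part (iii) follows from Proposition~\ref{prop:invariance}, since $j,l\geq0$.

For (iv), the case $j=0$ is \eqref{eq:split}. Conversely, suppose that $M_i^j\simeq N\cs(S^1\times S^{2q-1})$ with $N$ simply-connected. Reflecting both factors of $S^1\times S^{2q-1}$ preserves the orientation and inverts the fundamental group. By the disc theorem, this map is isotopic to a diffeomorphism which is the identity on the disc used for the connected sum, and this extends by the identity over the punctured copy of $N$. Hence $M_i^j$ has a homotopy self-equivalence sending $t$ to $t^{-1}$. Proposition~\ref{prop:invariance} gives $j=-j$, so $j=0$.

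For (v), the torsion subgroup of $H_{q-2}(M_i;\Z)\cong H_{q-2}(K;\Z)$ has order $(i+2)^2$, and connected sum with $W_g$ does not change $H_{q-2}$.
\end{proof}

\end{document}
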